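\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{remark}[dfn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{lem}[dfn]{Lemma}
\def\la{\lambda}
\def\si{\sigma}
\def\ga{\gamma}
\def\fm{\mathfrak{m}}
\def\fn{\mathfrak{n}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\End}{End}

\title[Simple weight modules over TGWAs: a short proof]
{A short proof of Hartwig's classification of simple weight modules
over twisted generalized Weyl algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hartwig classified the locally finite simple weight modules without proper
inner breaks over a twisted generalized Weyl algebra in terms of tensor
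products of noncommutative tori. We give a short, self-contained proof.
Dividing the algebra by a weight and by the words that cross a break gives a
bimodule whose nonzero components are one-dimensional. The tori, the
classification and the formulas for the action are all read off from this
bimodule.
\end{abstract}
\maketitle

\section{Introduction}

Twisted generalized Weyl algebras were introduced by Mazorchuk and Turowska
\cite{MT} as a higher rank extension of Bavula's generalized Weyl algebras
\cite{B}. Some of their simple weight modules were found in \cite{MT}, and the
simple graded weight modules in \cite{MPT}.

Hartwig \cite{H} treated arbitrary orbits of weights, for modules with no proper
inner breaks. Such a module is determined by one weight space, regarded as a
module over an algebra $B_\fm^{(1)}$. His main results describe this algebra,
decompose it into noncommutative tori when the base ring is finitely generated
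over an algebraically closed field, and give a basis of the module together with
the action on it \cite[Theorems 4.5, 4.8, 5.1, 5.4]{H}. The classification was
applied in \cite{FH2} and revisited in \cite{H2}.

We prove these four theorems in their original generality
(Theorems \ref{thm:B}, \ref{thm:tori}, \ref{thm:basis}, \ref{thm:action}),
together with the resulting classification (Theorem \ref{thm:class} and
Corollary \ref{cor:main}). The proof in \cite{H} analyses a given simple module,
through a series of lemmas on reduced words, on products of graded components
and on their action. For existence and uniqueness of the module it relies on the
induction theorems \cite[Proposition 7.2]{MPT} and \cite[Theorem 18]{DFO}. We
start instead from the observation that a word which crosses a break still does
so when it is prolonged. Such words can therefore be factored out before any
module is chosen. What remains is a bimodule $L$, free over $B_\fm^{(1)}$, and
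the simple modules are the tensor products $L\otimes V$ themselves. No induction
theorem and no passage to a simple quotient is needed, and one sees directly that
these modules have no proper inner breaks.

Several ingredients are borrowed. As a left module, $L$ is the simple graded
module that is constructed in \cite{MPT} by a Shapovalov form. Tensoring a simple
graded module over its endomorphism ring is the idea of Dade's Clifford theory
\cite{D}; see also \cite{EK}. The cancellation in Lemma \ref{lem:zero}, identity
\eqref{eq:mult} and congruence \eqref{eq:span} adapt computations from
\cite[Lemma 3.2, Proposition 3.8, Lemma 4.1]{H}. The linear algebra in
Section \ref{sec:restricted} is classical, and the use of the skew normal form
there follows \cite{H}. Everything that we use from these sources is proved below.

Section \ref{sec:def} fixes notation, and Section \ref{sec:prel} contains two
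lemmas on words. In Section \ref{sec:sub} we construct $L$ and describe
$B_\fm^{(1)}$. The proof is completed in Section \ref{sec:ind}. As an
illustration, Section \ref{sec:weyl} computes $L$ for quantized Weyl algebras of
any rank.

\section{Definitions}\label{sec:def}

\subsection{The TGWC and TGWA}
Let $R$ be a commutative unital algebra over a field $K$. Take commuting
$K$-automorphisms $\si_1,\dots,\si_n$ of $R$, nonzero elements
$t_1,\dots,t_n\in R$ and scalars $\mu_{ij}\in K^*$. The \emph{twisted generalized
Weyl construction} (TGWC) $A'$ is obtained by adjoining to $R$ generators
$X_i,Y_i$ $(1\le i\le n)$ subject to
\begin{gather}
X_ir=\si_i(r)X_i,\qquad Y_ir=\si_i^{-1}(r)Y_i\qquad(r\in R),\\
Y_iX_i=t_i,\qquad X_iY_i=\si_i(t_i),\\
X_iY_j=\mu_{ij}Y_jX_i\qquad(i\ne j).\label{eq:swap}
\end{gather}
As in \cite{H}, we take $R$ to be a subalgebra of $A'$; conditions for this are
given in \cite{FH1}. Grade $A'$ by $\Z^n$, with $\deg R=0$ and
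$\deg X_i=-\deg Y_i=e_i$, the $i$th standard basis vector. The \emph{twisted
generalized Weyl algebra} (TGWA) is $A'/I$, where $I$ is the largest graded ideal
with $I\cap R=0$.

Throughout, $A$ is either $A'$ or $A'/I$. Let $g\in\Z^n$ act on $R$ as
$\si_1^{g_1}\cdots\si_n^{g_n}$. Then
\begin{equation}\label{eq:ar}
ar=g(r)\,a,\qquad ra=a\,(-g)(r)\qquad(a\in A_g,\ r\in R).
\end{equation}

\subsection{Weight modules}
For an $A$-module $M$ and a maximal ideal $\fn\in\Max(R)$, put
$M_\fn=\{v\in M\mid\fn v=0\}$. We call $\fn$ a \emph{weight} of $M$ if
$M_\fn\neq0$. If $M=\bigoplus_\fn M_\fn$, then $M$ is a \emph{weight module}, and
it is \emph{locally finite} if every $M_\fn$ is finite-dimensional over $K$. By
the Chinese remainder theorem, submodules of weight modules are weight modules.

\subsection{The subalgebra attached to a weight}
Fix $\fm\in\Max(R)$ for the rest of the paper, and put
\[
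R_\fm=R/\fm,\qquad H=\{h\in\Z^n\mid h(\fm)=\fm\},\qquad B=\bigoplus_{h\in H}A_h.
\]
By \eqref{eq:ar} we have $\fm B=B\fm$, and $M_\fm$ is a module over the graded
algebra $B_\fm=B/B\fm$. (This is the definition in \cite[Section 2.4]{H}. The
ideal generated by $\fm$ has to be taken in $B$, since in $A$ it may be the whole
algebra.)

\section{Preliminaries}\label{sec:prel}

\subsection{Words}
A \emph{word} is a finite, possibly empty, sequence of the \emph{letters}
$X_i,Y_i$. We use the same symbol for a word and for its product in $A$. The
words of degree $g$ span $A_g$ as a right $R$-module. The word $a^*$ is obtained
by reversing $a$ and interchanging $X_i$ with $Y_i$ for all $i$.

\begin{lem}\label{lem:zero}
If $a$ is a word of degree $0$, then $a\in R$ and $a^*\in K^*a$. In particular
$A_0=R$.
\end{lem}

\begin{proof}
We use induction on the length, the empty word being trivial. A nonempty word of
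degree $0$ has a segment $Z^*wZ$ with $Z$ a letter. Take a shortest one. Then $w$
contains neither $Z$ nor $Z^*$, nor any pair $X_i,Y_i$. So by \eqref{eq:swap} we
can move the $X$'s of $w$ out of the segment through the end which is a $Y$, and
then its $Y$'s out through the other end. The mirror image in $a^*$ of each
interchange is also an instance of \eqref{eq:swap}. Hence
\[
a\in K^*\,uZ^*Zv,\qquad a^*\in K^*\,v^*Z^*Zu^*,
\]
where $uv$ is a shorter word of degree $0$. Put $g=\deg u=\deg v^*$ and
$r=g(Z^*Z)\in R$. Then $a\in K^*r\,uv$ and $a^*\in K^*r\,(uv)^*$, and the
induction hypothesis applies to $uv$.
\end{proof}

\subsection{Open words and inner breaks}

\begin{dfn}
A word $a$ is \emph{closed at} $\fn\in\Max(R)$ if $a^*a\in\fn$, and \emph{open at}
$\fn$ otherwise. A weight module $M$ has \emph{no proper inner breaks}
\cite[Definition 3.7]{H} if $aM_\fn=0$ for every $\fn$ and every word $a$ closed
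at $\fn$.
\end{dfn}

Let $\tilde G$ be the set of degrees of the words open at $\fm$, and let
$G=\tilde G\cap H$. For each $g\in\tilde G$ choose a word $a_g$ of degree $g$ that
is open at $\fm$, with $a_0=1$. Choose also $a_g'\in Ra_g^*$ such that
$a_g'a_g\equiv1\pmod\fm$.

\begin{lem}\label{lem:open}
a) Let $a,c$ be words and $g=\deg a$. Then $ca$ is open at $\fn$ if and only if
$a$ is open at $\fn$ and $c$ is open at $g(\fn)$.

b) $G$ is a group and $\tilde G$ is a union of cosets of $G$. Two elements
$g,h\in\tilde G$ lie in the same coset if and only if $g(\fm)=h(\fm)$.
\end{lem}

\begin{proof}
Part a) holds because $\fn$ is prime and
\begin{equation}\label{eq:mult}
(ca)^*ca=a^*a\cdot(-g)(c^*c).
\end{equation}
Let $g,h\in\tilde G$. The word $a_h^*a_h$ is open at $\fm$, since
$(a_h^*a_h)^2\notin\fm$. So $a_h^*$ is open at $h(\fm)$ by a). If $g(\fm)=h(\fm)$,
it follows that $a_h^*a_g$ is open at $\fm$, whence $g-h\in G$. In particular $G$
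is a group. Finally, if $h\in G$, then $a_ga_h$ is open at $\fm$, so
$g+h\in\tilde G$, and $(g+h)(\fm)=g(\fm)$.
\end{proof}

\section{The subalgebra and its irreducible representations}\label{sec:sub}

Define
\[
N=A\fm+\sum_{a\text{ closed at }\fm}aR,\qquad L=A/N,
\]
and write $\bar a$ for the class in $L$ of $a\in A$. By definition,
\begin{equation}\label{eq:NM}
NM_\fm=0\quad\text{if $M$ has no proper inner breaks.}
\end{equation}

\begin{prop}\label{prop:L}
$L$ is a graded $(A,B)$-bimodule. If $g\notin\tilde G$, then $L_g=0$. If
$g\in\tilde G$, then $L_g=A_g/A_g\fm$, and this is a one-dimensional right vector
space over $R_\fm$, spanned by any word of degree $g$ that is open at $\fm$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:open}a), a word closed at $\fm$ stays closed when multiplied on
the left by any word, or on the right by a word with degree in $H$. Together with
\eqref{eq:ar} and $\fm B=B\fm$, this gives $ANB\subseteq N$. Clearly $N$ is
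graded, and $N_g=A_g$ for $g\notin\tilde G$. A word $a$ of degree $0$ that is
closed at $\fm$ satisfies $a^2\in\fm$ by Lemma \ref{lem:zero}, so $N_0=\fm$.

Let $g\in\tilde G$. For every $c\in A_g$ we have $ca_g'\in R$ and
\begin{equation}\label{eq:span}
c\equiv(ca_g')a_g=a_g\cdot(-g)(ca_g')\pmod{A_g\fm}.
\end{equation}
Thus $a_g$ spans $A_g/A_g\fm$ over $R_\fm$. The quotient $L_g$ of this space is
nonzero, since $a_g\in N$ would give $a_g'a_g\in N_0=\fm$. As the open word $a_g$
was chosen arbitrarily, the proposition follows.
\end{proof}

Consequently
\[
T=B/(B\cap N)=\bigoplus_{h\in G}L_h
\]
is a graded algebra with $L_0=R_\fm$, and $L$ is an $(A,T)$-bimodule. For
$g\in\tilde G$ and $h\in G$ the word $a_ga_h$ is open at $\fm$, so
\begin{equation}\label{eq:bij}
\text{left multiplication by $a_g$ is a bijection }L_h\to L_{g+h}.
\end{equation}

\subsection{General case}
Write $B_\fm=B_\fm^{(1)}\oplus B_\fm^{(0)}$, where the two summands collect the
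components with degrees in $G$ and in $H\setminus G$ respectively. Let
$s_1,\dots,s_k$ be any $\Z$-basis of $G$, let $b_i$ be the image of $a_{s_i}$ in
$B_\fm$, and let $\{\rho_j\}_{j\in J}$ be a $K$-basis of $R_\fm$.

\begin{thm}\label{thm:B}
a) $B_\fm^{(0)}$ is an ideal of $B_\fm$. It annihilates $M_\fm$ whenever $M$ has
no proper inner breaks.

b) $B_\fm^{(1)}$ is a subalgebra isomorphic to $T$. The $b_i$ are invertible in
it, the elements $\rho_jb_1^{l_1}\cdots b_k^{l_k}$ $(j\in J,\ l_i\in\Z)$ form a
$K$-basis, and
\[
b_i\rho=s_i(\rho)b_i\quad(\rho\in R_\fm),\qquad b_ib_j=\la_{ij}b_jb_i
\]
with $\la_{ij}\in R_\fm\setminus\{0\}$.
\end{thm}

\begin{proof}
By Proposition \ref{prop:L}, the kernel of $B_\fm\to T$ is $B_\fm^{(0)}$. With
\eqref{eq:NM} this gives a). Since $G$ is a group, $B_\fm^{(1)}$ is a subalgebra,
and it maps isomorphically onto $T$. For $h\in G$, both $\bar a_h\bar a_{-h}$ and
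$\bar a_{-h}\bar a_h$ are nonzero elements of the field $R_\fm$ by
\eqref{eq:bij}, so $\bar a_h$ is a unit. The first relation is \eqref{eq:ar}. The
basis and the second relation follow because each component of $T$ is spanned
over $R_\fm$ by any unit that it contains.
\end{proof}

From now on we identify $B_\fm^{(1)}$ with $T$.

\subsection{Restricted case}\label{sec:restricted}
By the \emph{restricted case}, assumed in this subsection, we mean that $K$ is
algebraically closed and $R_\fm=K$. For finitely generated $R$ the second
condition follows from the first by the Nullstellensatz. Theorem \ref{thm:B} now
says that, for any basis of $G$, the algebra $T$ is presented by invertible
generators $b_i$ and the relations $b_ib_j=\la_{ij}b_jb_i$. For $\zeta\in K^*$,
the \emph{noncommutative torus} $T_\zeta$ is presented by invertible generators
$x,y$ and the relation $xy=\zeta yx$.

\begin{thm}\label{thm:tori}
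Suppose that all $\la_{ij}$ are roots of unity. Then
\[
B_\fm^{(1)}\simeq T_{\la^{p_1}}\otimes\dots\otimes T_{\la^{p_r}}\otimes
K[z_1^{\pm1},\dots,z_{k-2r}^{\pm1}]
\]
for some root of unity $\la$, some $0\le r\le k/2$ and positive integers
$1=p_1\mid p_2\mid\dots\mid p_r$.
\end{thm}

\begin{proof}
The $\la_{ij}$ generate a finite, hence cyclic, group
$\langle\varepsilon\rangle$. Since $\la_{ii}=\la_{ij}\la_{ji}=1$, there is an
alternating bilinear form $\theta\colon G\times G\to\Z$ with
$\la_{ij}=\varepsilon^{\theta(s_i,s_j)}$. Then
$\bar a_g\bar a_h=\varepsilon^{\theta(g,h)}\bar a_h\bar a_g$ for all $g,h\in G$.

We bring $\theta$ to skew normal form (cf.\ \cite[Theorem IV.1]{N}). If
$\theta=0$, take $r=0$. Otherwise let $m_1=\theta(u,v)$ be its least positive
value. The subgroups $\theta(u,G)$ and $\theta(G,v)$ of $\Z$ then equal $m_1\Z$.
For $g\in G$, the element
\[
g-\frac{\theta(g,v)}{m_1}\,u-\frac{\theta(u,g)}{m_1}\,v
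\]
lies in $G'=\{u,v\}^\perp$, so $G=\Z u\oplus\Z v\oplus G'$. For $g,h\in G'$ and
$l\in\Z$ we have $\theta(g+lu,h+v)=\theta(g,h)+lm_1$, so $m_1\mid\theta(g,h)$ by
minimality. Repeating the argument in $G'$, we get a basis of $G$ consisting of
$r$ mutually orthogonal pairs, with values $m_1\mid\dots\mid m_r$, and $k-2r$
vectors orthogonal to all of $G$. The presentation of $T$ in this basis is the
asserted one, with $\la=\varepsilon^{m_1}$ and $p_i=m_i/m_1$.
\end{proof}

Let $x_i,y_i$ be the generators of the $i$th torus, and $d_i$ the order of
$\la^{p_i}$. For $\alpha,\beta\in K^*$, let $V_i(\alpha,\beta)$ be the module over
this torus with basis $w_l$ $(l\in\Z/d_i\Z)$ and action
\[
x_iw_l=\alpha\la^{p_il}w_l,\qquad y_iw_l=\beta w_{l+1}.
\]

\begin{prop}\label{prop:simple}
If $T$ has a nonzero finite-dimensional module, then all $\la_{ij}$ are roots of
unity. If they are roots of unity, the finite-dimensional simple $T$-modules are
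exactly the modules
\begin{equation}\label{eq:V}
V_1(\alpha_1,\beta_1)\otimes\dots\otimes V_r(\alpha_r,\beta_r),
\quad\text{with $z_j$ acting by some $\delta_j\in K^*$}.
\end{equation}
Their isomorphism classes correspond bijectively to the points
$(\alpha_i^{d_i},\beta_i^{d_i},\delta_j)_{i,j}$ of $(K^*)^k$.
\end{prop}

\begin{proof}
On a finite-dimensional module $V$, taking determinants in
$b_ib_j=\la_{ij}b_jb_i$ gives $\la_{ij}^{\dim V}=1$. This proves the first claim.

By Schur's lemma, the $k$ central units $x_i^{d_i},y_i^{d_i},z_j$ act by scalars
on any finite-dimensional simple module. Prescribe these scalars arbitrarily in
$K^*$, and let $Q$ be the corresponding quotient of $T$. It is spanned by $d^2$
monomials, where $d=d_1\cdots d_r$. Extracting roots, we find a $Q$-module $V$ of
the form \eqref{eq:V}, and $\dim V=d$. On its $i$th factor, $x_i$ has distinct
eigenvalues and $y_i$ permutes the eigenlines cyclically, so $x_i$ and $y_i$
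generate all endomorphisms of that factor. Hence $Q\to\End_K(V)$ is surjective,
and so bijective by dimension. Thus $V$ is the unique simple $Q$-module.
\end{proof}

\section{The induced modules and explicit formulas}\label{sec:ind}

We return to arbitrary $K$ and $R$. For a $T$-module $V$, define the $A$-module
\[
M(V)=L\otimes_TV.
\]

\subsection{A basis and the classification}
Let $S$ be a set of representatives for the cosets of $G$ in $\tilde G$.

\begin{thm}\label{thm:basis}
$M(V)$ is a weight module with no proper inner breaks. We have
\[
M(V)=\bigoplus_{g\in S}\bar a_g\otimes V,\qquad
\bar a_g\otimes V=M(V)_{g(\fm)}.
\]
If $\{v_i\}$ is a $K$-basis of $V$, then the $\bar a_g\otimes v_i$ $(g\in S)$ form
a $K$-basis of $M(V)$.
\end{thm}

\begin{proof}
By \eqref{eq:bij}, $L$ is a free right $T$-module with basis
$\{\bar a_g\}_{g\in S}$. This gives the direct sum and the basis. The summand
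$\bar a_g\otimes V$ is annihilated by $g(\fm)$, and these ideals are distinct by
Lemma \ref{lem:open}b). So the summands are the weight spaces. If a word $c$ is
closed at $g(\fm)$, then $ca_g\in N$ by Lemma \ref{lem:open}a), so $c$ annihilates
$\bar a_g\otimes V$.
\end{proof}

Taking $0\in S$, we see that $M(V)_\fm=\bar1\otimes V\simeq V$ as $T$-modules.

\begin{thm}\label{thm:class}
The maps $V\mapsto M(V)$ and $M\mapsto M_\fm$ are mutually inverse bijections
between the isomorphism classes of simple $B_\fm^{(1)}$-modules and those of
simple weight $A$-modules $M$ with $M_\fm\ne0$ and no proper inner breaks.
\end{thm}

\begin{proof}
For any $T$-module $V$, a nonzero submodule of $M(V)$ contains a nonzero weight
vector $\bar a_g\otimes v$, and hence $a_g'(\bar a_g\otimes v)=\bar1\otimes v$.
Thus
\begin{equation}\label{eq:meets}
\text{every nonzero submodule of $M(V)$ meets $\bar1\otimes V$ nontrivially.}
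\end{equation}
Since $\bar1\otimes V$ generates $M(V)$, it follows that $M(V)$ is simple if $V$
is.

Conversely, let $M$ be as in the statement and put $V=M_\fm$. By \eqref{eq:NM},
$V$ is a $T$-module and $\bar a\otimes v\mapsto av$ is a well-defined homomorphism
$M(V)\to M$. It is injective by \eqref{eq:meets}, and surjective because $M$ is
simple. Finally $V$ is simple, since by Theorem \ref{thm:basis} a proper nonzero
submodule $W\subset V$ would give a proper nonzero submodule $M(W)\subset M(V)$.
\end{proof}

All nonzero weight spaces of $M(V)$ have dimension $\dim_KV$. So
Proposition \ref{prop:simple} yields the classification.

\begin{cor}\label{cor:main}
In the restricted case, $\fm$ is a weight of a locally finite simple weight
module with no proper inner breaks if and only if all $\la_{ij}$ are roots of
unity. These modules are then exactly the $M(V)$ with $V$ as in \eqref{eq:V}.
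Their isomorphism classes are parametrized by $(K^*)^k$, their weights are the
$g(\fm)$ with $g\in S$, and each weight has multiplicity $d_1\cdots d_r$. \qed
\end{cor}

\subsection{The action of $A$}
Let $M$ be as in Theorem \ref{thm:class}. Since $M\simeq M(M_\fm)$, the vectors
$a_gv_i$ $(g\in S)$ form a basis of $M$ whenever the $v_i$ form a basis of
$M_\fm$.

\begin{thm}\label{thm:action}
Let $Z$ be one of the letters $X_i,Y_i$. Let $g\in S$ and $v\in M_\fm$, and put
$f=g+\deg Z$. If $f\notin\tilde G$, then $Za_gv=0$. Otherwise let $h\in S$
represent $f+G$. Then
\[
Za_gv=a_h(\tau v),
\]
where $\tau\in T$ is the class of $a_h'Za_g$. It is also the class of
$b=(-h)(Za_ga_{f-h}'a_h')\cdot a_{f-h}$, which is the coefficient given in
\cite{H}.
\end{thm}

\begin{proof}
If $f\notin\tilde G$, then $Za_g\in N$. Otherwise, by \eqref{eq:bij}, there is a
unique $\tau\in L_{f-h}$ with $Z\bar a_g=a_h\tau$. Multiplying on the left by
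$a_h'$ gives the first expression for $\tau$. The second follows from uniqueness,
since
\[
a_hb=Za_g\,a_{f-h}'(a_h'a_h)a_{f-h}\equiv Za_g\pmod{A\fm}.\qedhere
\]
\end{proof}

\begin{remark}
The TGWC and the TGWA have the same modules of this kind. Indeed, let $A=A'$ and
suppose that some $c\in I\cap A_g$ is not in $N$. Then $\bar c=\bar a_g\rho$ with
$\rho\neq0$, so $a_g'c$ is a nonzero element of $I\cap R$, which is impossible.
Hence $I\subseteq N$, and $I$ annihilates $L$ and every $M(V)$.
\end{remark}

\section{Application to quantized Weyl algebras}\label{sec:weyl}

Let $K=\C$, $R=\C[t_1,\dots,t_n]$ and $q_1,\dots,q_n\in\C\setminus\{0,1\}$. Put
$\xi_j=1+\sum_{i\le j}(q_i-1)t_i$ for $0\le j\le n$. The quantized Weyl algebras
are the TGWAs with
\[
\si_i(\xi_j)=\begin{cases}q_i\xi_j,&i\le j,\\ \xi_j,&i>j,\end{cases}
\qquad\qquad \mu_{ij}\mu_{ji}=q_i\quad(i<j);
\]
see \cite[Section 2.2]{H}. For other work on their weight modules, see
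\cite{FH2,FRS}.

\subsection{The sets $H$ and $\tilde G$}
Let $\ga_j$ be the value of $\xi_j$ at $\fm$. Its value at $g(\fm)$ is
$q_1^{-g_1}\cdots q_j^{-g_j}\ga_j$. Hence
\[
H=\{g\in\Z^n\mid(q_1^{g_1}\cdots q_j^{g_j}-1)\ga_j=0\text{ for all }j\},
\]
and the value of $t_j$ at $g(\fm)$ is
\[
t_j(g)=q_1^{-g_1}\cdots q_j^{-g_j}\,\frac{\ga_j-q_j^{g_j}\ga_{j-1}}{q_j-1}.
\]
By Lemma \ref{lem:open}a), the words open at $\fm$ are the lattice paths from $0$
that use no edge $\{g,g+e_j\}$ with $t_j(g)=0$. So $\tilde G$ is a box. Its $j$th
side is the component of $0$ in $\Z$ after the edges $\{l,l+1\}$ with
$\ga_j=q_j^l\ga_{j-1}$ are removed. This recovers
\cite[Propositions 6.3 and 6.4]{H}.

\subsection{The modules}
Along each edge of the box, $X_j\colon L_g\to L_{g+e_j}$ is bijective. Using the
inverse maps for negative exponents, we obtain a basis
$u_g=X_1^{g_1}\cdots X_n^{g_n}\bar1$ $(g\in\tilde G)$ of $L$. For $i<j$ we have
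\[
X_iX_jt_i=X_i(X_jY_i)X_i=\mu_{ji}X_jX_it_i,
\]
so $X_iX_j=\mu_{ji}X_jX_i$ on every unit square of the box. Put
$c(g,h)=\prod_{i<j}\mu_{ji}^{-g_jh_i}$. Reordering the factors and using
$Y_jX_j=t_j$, we find
\begin{equation}\label{eq:weyl}
X_ju_g=c(e_j,g)\,u_{g+e_j},\qquad
Y_ju_{g+e_j}=\frac{t_j(g)}{c(e_j,g)}\,u_g,\qquad
u_gu_h=c(g,h)\,u_{g+h}.
\end{equation}
Here all subscripts of $u$ lie in $\tilde G$, and $h\in G$. A letter that leads
out of the box acts as zero. These formulas determine $T$ and the bimodule $L$,
and therefore all the modules in Corollary \ref{cor:main}.

For $n=2$ there are two possibilities. If $G$ has rank at most one, then $T$ is
commutative and $V$ is any one-dimensional $T$-module. If $G$ has finite index
$d$ in $\Z^2$, then a positively oriented basis of $G$ gives $T\simeq T_\nu$ with
$\nu=\mu_{21}^d$. Locally finite modules then exist exactly when $\nu$ is a root
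of unity, and their weight multiplicity is the order of $\nu$. Thus
\eqref{eq:weyl} describes uniformly the class of modules that is listed case by
case in \cite[Theorem 6.14]{H}.

\end{document}
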